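\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof that symmetric strategy improvement is exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetric strategy improvement solves parity and payoff games by improving a strategy for each player, using only edges from the best response to the other player's strategy. Van Dijk, Loho and Maat (CSL 2024) proved that it can take exponentially many iterations, whatever the improvement rule.

We give a simpler proof. On a modification of their game, the algorithm counts in binary and is offered exactly one edge in every iteration, so the improvement rule plays no role. All strategies of the run are given explicitly, and the proof consists of checking the four iterations that increase the counter by one. The same check covers all the usual valuations for parity, mean payoff and discounted payoff games.
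\end{abstract}

\section{Introduction}
Parity games, mean payoff games and discounted payoff games are played by two players who move a pebble along the edges of a directed graph. A standard way to solve them is strategy improvement. It assigns a \emph{valuation} to a strategy of one player and then switches to edges that this valuation prefers. An \emph{improvement rule} decides which of these edges to take.

\paragraph{Related work}
The valuations in common use are those of V\"oge and Jurdzi\'nski~\cite{VJ} and of Luttenberger and Fearnley~\cite{Lut,Fea} for parity games, of Bj\"orklund and Vorobyov~\cite{BV} for mean payoff games, and of Puri~\cite{Pur} for discounted payoff games. Friedmann~\cite{Fri} proved exponential lower bounds for the most popular improvement rules. Recent work does the same for Dantzig's rule in discounted games~\cite{Mei,QY}. Each of these bounds concerns particular rules.

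Schewe, Trivedi and Varghese~\cite{STV} introduced symmetric strategy improvement (SSI), which avoids Friedmann's traps. Van Dijk, Loho and Maat~\cite{DLM} then showed that SSI is exponential for every rule. Theirs is the only earlier proof we know of. It first treats the rule that makes all possible switches, by an induction in five phases, two of which are identified with runs on a smaller game. Some of the remaining switches are inferred from the correctness of SSI. A second argument shows that no other rule is faster, and known equivalences carry the result to the other valuations.

\paragraph{Our contribution}
We reprove the main theorem of~\cite{DLM} by writing down the run directly.

\begin{theorem}\label{thm:main}
For every improvement rule and each of the valuations above, the worst-case number of iterations of SSI on parity games, mean payoff games and discounted payoff games is exponential in the number of nodes and edges.

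Specifically, for each $n\ge1$ there is a game of each type with $2n+3$ nodes and $6n+4$ edges, and a pair of admissible initial strategies, such that exactly one edge is available to SSI in each of the first $4(2^n-1)$ iterations.
\end{theorem}

The proof needs no induction over games, no comparison between improvement rules and no result about the correctness of SSI.

\paragraph{Technical overview}
The game is a ladder with two nodes on each level. A binary number $x$ splits the ladder into a high track and a low track, and both players follow these tracks. The one idea in the analysis is that, under best responses, plays on the two tracks merge at the first zero digit of $x$ that they meet, and the merge always favours the high track. This gives the best responses and the improving edges of both players. Intersecting them leaves a single edge.

The construction owes much to~\cite{DLM}. The ladder, which they adapted from~\cite{BV,GKK}, is theirs. So are the use of backward edges to distract the best responses and the three switches by which a level changes its state. Our game arises from their $G_{n+1}$ by deleting the first node of player~1 and redirecting that player's backward edges sideways, each within its own level. The deletion removes all choice from the run, and the sideways edges make the tracks merge on the spot. Describing strategies on a ladder by a binary counter or Gray code is a familiar device, see~\cite{MC,FS,Mei}.

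\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes the definitions and two properties of a valuation. Section~\ref{sec:example} gives the game and the run. Section~\ref{sec:conclude} checks the two properties for each valuation, and Section~\ref{sec:discussion} discusses the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Parity and payoff games}
A game is a finite directed graph $(V,E)$ in which every node has a successor and belongs to player~0 or player~1. The owner of the current node chooses the next one. In a parity game each node has a priority $p(v)$, and player~0 wins if the largest priority occurring infinitely often is even. In a payoff game each node has a weight $w(v)$. Player~0 maximizes, and player~1 minimizes, the long-run average or the discounted sum of the weights.

A \emph{strategy} selects one outgoing edge at each node of its player, and we regard it both as a function and as a set of edges. A pair of strategies, one for each player, determines a \emph{play} from every node. Only such plays are considered.

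\paragraph{Sink games}
Our games have distinct nonnegative priorities and a \emph{sink} $\top$ of priority $0$ whose only edge is a loop. The word \emph{cycle} will exclude this loop. We turn a parity game into a payoff game by the usual weights
\[
w(\top)=0,\qquad w(v)=(-2)^{p(v)}\quad (v\ne\top).
\]
The absolute weight of a node other than $\top$ exceeds that of all nodes of lower priority together. So the total weights of two sets of nodes are compared by finding the node of highest priority in their symmetric difference. In particular, a cycle has positive weight if its highest priority is even, and negative weight otherwise. A strategy of player~0 is \emph{admissible} if all cycles that it allows are positive. For player~1 they must all be negative.

Suppose that a pair of strategies is fixed and all its plays reach $\top$. The play from $v$ repeats no node before $\top$. Let $\varphi(v)$ be its total weight, and write $u\succ v$ if $\varphi(u)>\varphi(v)$. We will often use the following \emph{prefix rule}: if the play from $u$ passes through $v\neq u$, then $u\succ v$ when the highest priority before $v$ is even, and $u\prec v$ when it is odd.

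\paragraph{Valuations of strategies}
A valuation ranks plays, a higher rank being better for player~0. We need only two properties, which are verified in Section~\ref{sec:conclude}.
\begin{itemize}
\item[(V1)] If two plays reach $\top$ and have different weights, the heavier one ranks higher.
\item[(V2)] A play ending in a positive cycle ranks above all plays that reach $\top$. A play ending in a negative cycle ranks below them.
\end{itemize}
An \emph{optimal counterstrategy} $\bar\sigma$ to a strategy $\sigma$ of player~0 is a strategy of player~1 that gives, from every node, a play of the lowest rank possible against $\sigma$. An edge $(v,u)$ of player~0 is \emph{improving} if, under $\sigma$ and $\bar\sigma$, the play from $u$ ranks higher than the play from $\sigma(v)$. These edges form the set $I_\sigma$. For a strategy $\tau$ of player~1, we define $\bar\tau$ and $I_\tau$ in the same way with the ranking reversed.

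Counterstrategies are recognized by the textbook optimality condition for shortest paths.

\begin{lemma}\label{lem:local}
Let $\sigma$ and $\rho$ be strategies of players~0 and~1 whose plays all reach $\top$. Suppose that $\rho(v)\prec u$ for every node $v$ of player~1 and every successor $u\neq\rho(v)$ of $v$. Then $\sigma$ is admissible and $\rho$ is its unique optimal counterstrategy. The same holds with the players exchanged and $\prec$ reversed.
\end{lemma}
\begin{proof}
Every edge $(v,u)$ allowed by $\sigma$ satisfies $w(v)+\varphi(u)\ge\varphi(v)$, with equality only on $\sigma\cup\rho$. Summing along a cycle, which must leave $\sigma\cup\rho$, shows that the cycle is positive. Summing along a path from $v$ to $\top$ that leaves $\sigma\cup\rho$ shows that its weight exceeds $\varphi(v)$. By (V1) and (V2), every deviation from $\rho$ gives a play of strictly higher rank.
\end{proof}

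\paragraph{Symmetric strategy improvement}
SSI~\cite{STV} starts from admissible strategies $\sigma$ and $\tau$. In each iteration it computes the set of \emph{available} edges
\[
(I_\sigma\cap\bar\tau)\ \cup\ (I_\tau\cap\bar\sigma).
\]
If this set is empty, it stops. Otherwise the improvement rule selects a nonempty subset, and $\sigma$ and $\tau$ switch to the selected edges. We allow the rule to use any information, including randomness and the history of the run.

\section{Counterexample for worst-case complexity}\label{sec:example}

The game $L_n$ is defined in Table~\ref{tab:game} and drawn in Figure~\ref{fig:game}. The nodes $a_i$ and $d_i$ form \emph{level} $i$, and $s$ forms level $0$. Apart from the sink, higher levels have higher priorities. Each $a_i\ne\top$ has odd priority and each $d_i$ has even priority. For $1\le i\le n$, we call $(a_i,s)$ a \emph{back edge} and $(d_i,a_i)$ a \emph{side edge}. Level $n+1$ offers no choice, so we omit it when listing the edges of a strategy.

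\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
Node & Player & Priority & Successors\\ \hline
$s$ & 0 & $1$ & $a_1,\ d_1$\\
$a_i$, $1\le i\le n$ & 0 & $2i+1$ & $a_{i+1},\ d_{i+1},\ s$\\
$d_i$, $1\le i\le n$ & 1 & $2i+2$ & $a_{i+1},\ d_{i+1},\ a_i$\\
$a_{n+1}=\top$ & 0 & $0$ & $a_{n+1}$\\
$d_{n+1}$ & 1 & $2n+4$ & $a_{n+1}$
\end{tabular}
\caption{The game $L_n$.}\label{tab:game}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  zero/.style={draw,circle,minimum size=8mm,inner sep=0pt},
  one/.style={draw,rectangle,minimum size=7mm,inner sep=0pt}]
\node[zero] (s) at (0,0) {$s$};
\foreach \i in {1,2,3,4}{
  \node[zero] (a\i) at (2.3*\i,0) {$a_{\i}$};
  \node[one] (d\i) at (2.3*\i,1.6) {$d_{\i}$};
  \draw[->] (d\i) -- (a\i);}
\foreach \i/\j in {1/2,2/3,3/4}{
  \draw[->,dashed,thick] (a\i) -- (a\j);
  \draw[->,dashed,thick] (d\i) -- (d\j);
  \draw[->] (a\i) -- (d\j);
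  \draw[->] (d\i) -- (a\j);
  \draw[->] (a\i) to[bend left=32] (s);}
\draw[->,dashed,thick] (s) -- (a1);
\draw[->] (s) -- (d1);
\draw[->] (a4) to[loop right] (a4);
\end{tikzpicture}
\caption{The game $L_3$. Player~0 owns the circles. The dashed edges form $\sigma_0$ and $\tau_0$.}\label{fig:game}
\end{figure}

\emph{Tracks.} Let $0\le x<2^n$ have binary digits $x_1,\dots,x_n$, least significant first, and put $x_{n+1}=0$. Name the nodes of level $i$ by
\[
(h_i,\ell_i)=\begin{cases}(a_i,d_i)&\text{if }x_i=1,\\ (d_i,a_i)&\text{if }x_i=0.\end{cases}
\]
The paths $h_1,\dots,h_{n+1}$ and $\ell_1,\dots,\ell_{n+1}$ are the \emph{high track} and the \emph{low track} of $x$.

\emph{The strategies.} Let $\sigma_x$ and $\tau_x$ be the strategies that follow these two tracks, with $\sigma_x(s)=\ell_1$. If $x<2^n-1$, let $k\le n$ be the position of the lowest zero digit of $x$. Obtain $\sigma'_x$ from $\sigma_x$ by switching to $(s,h_1)$, and obtain $\sigma''_x$ from $\sigma'_x$ by switching to $(a_k,s)$.

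\emph{Adding one.} Passing from $x$ to $x+1$ exchanges the names $h_i$ and $\ell_i$ on levels $1,\dots,k$ and nowhere else. The only track edges that change are therefore those leaving level $k$. In the notation of $x$, they become $(a_k,h_{k+1})$ and $(d_k,\ell_{k+1})$. Also, $h_1$ becomes the first node of the low track. Hence switching to $(d_k,\ell_{k+1})$ turns $\tau_x$ into $\tau_{x+1}$, and switching to $(a_k,h_{k+1})$ turns $\sigma''_x$ into $\sigma_{x+1}$.

\begin{proposition}\label{prop:run}
Let $0\le x<2^n-1$. The following strategies are admissible, and each pair has exactly one available edge.
\[
\begin{array}{c|c|c}
(\sigma,\tau) & I_\sigma\cap\bar\tau & I_\tau\cap\bar\sigma\\ \hline
(\sigma_x,\tau_x) & \{(s,h_1)\} & \emptyset\\
(\sigma'_x,\tau_x) & \{(a_k,s)\} & \emptyset\\
(\sigma''_x,\tau_x) & \emptyset & \{(d_k,\ell_{k+1})\}\\
(\sigma''_x,\tau_{x+1}) & \{(a_k,h_{k+1})\} & \emptyset
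\end{array}
\]
Thus SSI goes from $(\sigma_x,\tau_x)$ to $(\sigma_{x+1},\tau_{x+1})$ in four iterations, under every improvement rule.
\end{proposition}

The proof uses three observations. The first says that the high track is worth more than the low track. The other two apply it to the two players.

\begin{observation}\label{obs:order}
Fix $x$ and a pair of strategies whose plays all reach $\top$. Assume that
\begin{itemize}
\item on each level $j$ with $x_j=1$, both strategies follow the tracks, and
\item on each level $j$ with $x_j=0$, the play from one of $a_j,d_j$ reaches the other, visiting only lower levels in between.
\end{itemize}
If the plays from $u$ and $v$ arrive at $h_i$ and $\ell_i$, respectively, having visited only levels below $i$, then $u\succ v$. In particular $h_i\succ\ell_i$.
\end{observation}
\begin{proof}
Take the least $j\ge i$ with $x_j=0$. Following the tracks, the play from $u$ arrives at $d_j$ and the play from $v$ arrives at $a_j$. One of these two nodes leads to the other, and from there on the plays coincide. Discard this common part. What remains consists of nodes below level $j$ and one further node. That node is either $d_j$, which is even and lies in the play from $u$, or $a_j$, which is odd and lies in the play from $v$. In both cases $u\succ v$.
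\end{proof}

\begin{observation}\label{obs:tau}
For $0\le x<2^n$, the strategy $\tau_x$ is admissible, and
\begin{align*}
\bar\tau_x&=\{(s,h_1)\}\cup\{(a_i,s):x_i=0\}\cup\{(a_i,h_{i+1}):x_i=1\},\\
I_{\tau_x}&=\{(d_i,\ell_{i+1}):x_i=0\}.
\end{align*}
\end{observation}
\begin{proof}
Play the claimed counterstrategy against $\tau_x$. The play from $s$ runs along the whole high track to $\top$, and every other play moves up until it reaches $\top$ or $s$. If $x_j=0$ and $j\le n$, then $a_j$ leads through $s$ to $d_j$. So Observation~\ref{obs:order} applies and $h_i\succ\ell_i$ for all $i$.

In the play from $s$, the highest node before $h_{i+1}$ is $h_i$. By the prefix rule, $s\succ h_{i+1}$ if $x_i=0$, and $s\prec h_{i+1}$ if $x_i=1$. Thus player~0 chooses the best successor everywhere, and Lemma~\ref{lem:local} applies.

No side edge is improving. If $x_i=1$, then $a_i$ moves to $h_{i+1}$, so $a_i\succ\ell_{i+1}=\tau_x(d_i)$ by Observation~\ref{obs:order}. If $x_i=0$, then the play from $a_i$ reaches $h_{i+1}=\tau_x(d_i)$ with $d_i$ as its highest earlier node, so again $a_i\succ\tau_x(d_i)$. The improving edges are therefore the switches from $h_{i+1}$ to $\ell_{i+1}$.
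\end{proof}

\begin{observation}\label{obs:sigma}
For $0\le x<2^n-1$, each $\sigma\in\{\sigma_x,\sigma'_x,\sigma''_x\}$ is admissible, and
\[
\bar\sigma(d_i)=\begin{cases}a_i&\text{if }\sigma(a_i)=\ell_{i+1},\\ \ell_{i+1}&\text{otherwise.}\end{cases}
\]
With $F=\{(a_i,h_{i+1}):x_i=0\}$, the sets of improving edges are
\[
I_{\sigma_x}=F\cup\{(s,h_1)\},\qquad I_{\sigma'_x}=F\cup\{(a_k,s)\},\qquad I_{\sigma''_x}=F.
\]
\end{observation}
\begin{proof}
Play the claimed counterstrategy against $\sigma$. The play from $s$ is
\[
\begin{array}{ll}
s,\ d_1,\dots,d_{k-1},\ a_k,\ \ell_{k+1},\dots,\ell_{n+1}&\text{for }\sigma_x,\\
s,\ a_1,\dots,a_{k-1},\ d_k,\ a_k,\ \ell_{k+1},\dots,\ell_{n+1}&\text{for }\sigma'_x,\\
s,\ a_1,\dots,a_{k-1},\ d_k,\ \ell_{k+1},\dots,\ell_{n+1}&\text{for }\sigma''_x.
\end{array}
\]
Every other play moves up or sideways until it reaches $\top$ or $s$. If $x_j=0$, then $d_j$ moves to $a_j$, except that under $\sigma''_x$ the node $a_k$ leads through $s$ to $d_k$. So Observation~\ref{obs:order} applies and $h_i\succ\ell_i$ for all $i$.

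To apply Lemma~\ref{lem:local}, it remains to compare $a_i$ with $\ell_{i+1}$. If $\sigma(a_i)=\ell_{i+1}$, then $a_i\prec\ell_{i+1}$ because $a_i$ is odd. If $\sigma(a_i)=h_{i+1}$, then $a_i\succ\ell_{i+1}$ by Observation~\ref{obs:order}. If $\sigma(a_i)=s$, then $i=k$ and the highest node before $\ell_{i+1}$ is $d_k$, so $a_i\succ\ell_{i+1}$. Thus player~1 chooses the best successor everywhere.

To find $I_\sigma$, we compare $s$ with the other successors of $a_i$, using the three plays above. Each of them enters level $i+1$ either at $\ell_{i+1}$, or at $h_{i+1}$ with $a_i$ as its highest earlier node. In both cases $s\prec h_{i+1}$, by Observation~\ref{obs:order} or the prefix rule. So $h_{i+1}$ is the best successor of $a_i$, and nothing improves at $a_i$ when $x_i=1$. If $x_i=0$, the play enters at $\ell_{i+1}$. Its highest earlier node is $a_i$, giving $s\prec\ell_{i+1}$, unless $i=k$ and $\sigma\ne\sigma_x$. In that case it is $d_k$, giving $s\succ\ell_{k+1}$. Together with $h_1\succ\ell_1$, this yields the three sets.
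\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
We intersect the sets in Observations~\ref{obs:tau} and~\ref{obs:sigma}.

The strategy $\bar\tau_x$ contains $(s,h_1)$ and $(a_k,s)$, but no edge of $F$. The edges of $F$ start on level $k$ or higher. Since $x+1$ has digit $1$ in position $k$ and agrees with $x$ above it, $\bar\tau_{x+1}$ contains exactly one edge of $F$, namely $(a_k,h_{k+1})$. This gives the middle column.

The counterstrategies to $\sigma_x$ and $\sigma'_x$ consist of side edges and edges of $\tau_x$. The counterstrategy to $\sigma''_x$ consists of side edges and edges of $\tau_{x+1}$, and contains $(d_k,\ell_{k+1})$. Side edges are never improving, and neither are edges already in use. This leaves only $(d_k,\ell_{k+1})$ in the third row, which does belong to $I_{\tau_x}$.
\end{proof}

\section{Concluding the proof}\label{sec:conclude}

Start SSI on $L_n$ from $(\sigma_0,\tau_0)$. By Proposition~\ref{prop:run}, it is forced through $4(2^n-1)$ iterations for any valuation satisfying (V1) and (V2). We now check these properties.

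\emph{Parity games.} The valuation of~\cite{Lut,Fea}, in the form used in~\cite{DLM}, gives the value $\pm\infty$ to a play that ends in a cycle, according to the winner. It compares two plays that reach $\top$ at the highest priority that they visit a different number of times. These rules are (V2) and (V1).

The valuation of~\cite{VJ} first compares the highest priority that occurs infinitely often, in the order $\dots<3<1<0<2<4<\cdots$. As $p(\top)=0$, this gives (V2). For plays that reach $\top$, it then compares the sets of nodes visited before $\top$ by the highest node of their symmetric difference. This gives (V1).

\emph{Mean payoff games.} The valuation of~\cite{BV} is the total weight of a play, which is $\pm\infty$ if the play ends in a positive or negative cycle. Both properties are immediate. They also hold for the gain--bias valuation, which first compares the mean payoff and then, for plays that reach $\top$, the total weight.

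\emph{Discounted payoff games.} The valuation of~\cite{Pur} gives a play $v_0,v_1,\dots$ the value $\sum_t\lambda^tw(v_t)$. As in the standard reductions~\cite{ZP,Fri}, we take $\lambda$ close to $1$. Put $W=\sum_v|w(v)|$ and $\lambda=1-1/(8|V|W)$, a number with $O(n)$ bits. Then $1-\lambda^t\le 1/(8W)$ for $t\le|V|$, so discounting changes the weight of a simple path or cycle by at most $1/8$. Since weights are integers, (V1) follows. A play ending in a positive cycle has value at least $-W+\frac78\cdot\frac78\cdot 8W>W$, while a play that reaches $\top$ has absolute value at most $W$. Negative cycles are symmetric, so (V2) holds.

\smallskip
The algorithms in~\cite{BV,Lut,Fea} also let player~0 retreat to the sink from any of that player's nodes. One extra node accommodates this convention: give $a_{n+1}$ the priority $2n+6$ and let it lead to a new sink. All plays compared in Section~\ref{sec:example} then gain the same amount and become positive. So a retreat edge is never improving and never part of an optimal counterstrategy, and the run is unchanged.

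Finally, switching improving edges strictly improves the valuation of a strategy~\cite{STV}, so SSI never returns to a strategy that it has left. Each player has at most $2^{|E|}$ strategies, which gives an exponential upper bound as well. This proves Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:discussion}

The delay has a simple cause. On every level $i\le n$ with $x_i=0$, both players have an improving edge to the next level. SSI withholds both edges, because the best responses use the back edge and the side edge instead. The only way out is for player~0 to take a back edge, and that is improving only at the lowest zero digit. This is exactly the carry rule of a binary counter.

Schewe, Trivedi and Varghese~\cite{STV} also consider stopping as soon as one player has no improving edge. By Observations~\ref{obs:tau} and~\ref{obs:sigma}, both players have improving edges until $\tau_{2^n-1}$ is reached, so this saves only one of the $4(2^n-1)$ iterations.

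Van Dijk, Loho and Maat prove a second lower bound, for a generalization of SSI, by means of a larger gadget~\cite{DLM}. We have not reproved that result. The generalization accepts any improving edge that the opponent's valuation also prefers to the current one, so on $L_n$ it may take the edges of $F$ at once. It would be interesting to find an equally small game on which that algorithm has a forced run.

\begin{thebibliography}{99}

\bibitem{BV} H.~Bj\"orklund and S.~Vorobyov. A combinatorial strongly subexponential strategy improvement algorithm for mean payoff games. \emph{Discrete Applied Mathematics} 155(2):210--229, 2007.

\bibitem{DLM} T.~van Dijk, G.~Loho and M.~T. Maat. The worst-case complexity of symmetric strategy improvement. In \emph{CSL 2024}, LIPIcs 288, 24:1--24:19. arXiv:2309.02223.

\bibitem{Fea} J.~Fearnley. Efficient parallel strategy improvement for parity games. In \emph{CAV 2017}. arXiv:1705.02313.

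\bibitem{FS} J.~Fearnley and R.~Savani. The complexity of the simplex method. In \emph{STOC 2015}. arXiv:1404.0605.

\bibitem{Fri} O.~Friedmann. An exponential lower bound for the latest deterministic strategy iteration algorithms. \emph{Logical Methods in Computer Science} 7(3), 2011.

\bibitem{GKK} V.~A. Gurvich, A.~V. Karzanov and L.~G. Khachiyan. Cyclic games and an algorithm to find minimax cycle means in directed graphs. \emph{USSR Computational Mathematics and Mathematical Physics} 28(5):85--91, 1988.

\bibitem{Lut} M.~Luttenberger. Strategy iteration using non-deterministic strategies for solving parity games. arXiv:0806.2923, 2008.

\bibitem{Mei} S.~Mei. Simple strategy-iteration with Dantzig's rule is not strongly polynomial on turn-based deterministic games. arXiv:2610.27386, 2026.

\bibitem{MC} M.~Melekopoglou and A.~Condon. On the complexity of the policy improvement algorithm for Markov decision processes. \emph{ORSA Journal on Computing} 6(2):188--192, 1994.

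\bibitem{Pur} A.~Puri. \emph{Theory of hybrid systems and discrete event systems}. PhD thesis, University of California, Berkeley, 1995.

\bibitem{QY} X.~Qiao and T.~Yao. A common exponential lower bound for Dantzig and modified simplex in deterministic discounted games. arXiv:2611.22977, 2026.

\bibitem{STV} S.~Schewe, A.~Trivedi and T.~Varghese. Symmetric strategy improvement. In \emph{ICALP 2015}, LNCS 9135, 388--400. arXiv:1501.06484.

\bibitem{VJ} J.~V\"oge and M.~Jurdzi\'nski. A discrete strategy improvement algorithm for solving parity games. In \emph{CAV 2000}, LNCS 1855, 202--215.

\bibitem{ZP} U.~Zwick and M.~Paterson. The complexity of mean payoff games on graphs. \emph{Theoretical Computer Science} 158:343--359, 1996.

\end{thebibliography}
\end{document}
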